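\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Positive QF in several variables]{Positive quadrature formulas of
Gaussian efficiency in three and more variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quadrature formula with $N$ nodes in $d$ variables has $(d+1)N$ parameters.
One therefore expects that about $D/(d+1)$ nodes integrate a polynomial space of
dimension $D$, whereas Tchakaloff's theorem provides $D$. We prove that on the
sphere, torus, cube, ball and simplex, for Lebesgue measure and for general
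doubling weights, there are positive formulas of every large degree with at most
$(1+C\sqrt{\log d/d})\,D/(d+1)$ nodes, where $C$ is an absolute constant. For
coordinate degree in every dimension, and for total degree on the
three-dimensional cube, we obtain $(1+o(1))D/(d+1)$ as the degree tends to
infinity. For generic weights $D/(d+1)$ nodes are necessary.
\end{abstract}
\maketitle

\section{Introduction}
Let $d\ge2$ and let $M$ be the torus $\T^d=\R^d/2\pi\Z^d$ or the sphere $S^d$.
On the torus we fix a convex body $\Omega=-\Omega\subset\R^d$ and denote by
$\Pi_n$ the real trigonometric polynomials with frequencies in $n\Omega$. On the
sphere $\Omega$ is the unit ball of $\R^d$ and $\Pi_n$ consists of the spherical
polynomials of degree at most $n$. Let $G$ be a group, possibly trivial,
generated by some of the reflections $x_i\mapsto-x_i$; on the torus it has to
preserve $\Omega$. Writing $|\cdot|$ for volume, the invariant polynomials
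$\Pi_n^G$ have dimension
\begin{equation}\label{dim}
 D_n=(1+o(1))\frac{|M|\,|\Omega|}{(2\pi)^d|G|}\,n^d .
\end{equation}
We call $d\sigma=w\,dx$ \emph{admissible} if $w$ is integrable, $G$-invariant and
positive a.e., and if $\sigma(B(x,2r))\le C\sigma(B(x,r))$ for all geodesic
balls. By $N_n(\sigma)$ we denote the least number $N$ of nodes in a positive
quadrature formula (qf)
\begin{equation}\label{qf}
 \int_M f\,d\sigma=\sum_{s=1}^N\mu_sf(x_s)\quad\text{for }f\in\Pi_n^G,
 \qquad x_s\in M,\ \mu_s>0 .
\end{equation}
The group $G$ allows us to include algebraic polynomials on the cube, the ball
and the simplex, see Section 5.

On the circle the Szeg\H{o} qf \cite{JNT} integrate $2n+1$ functions with $n+1$
nodes, so that essentially every node and every weight is used as a free
parameter. Peherstorfer \cite{Peh} described all positive qf on the circle by
orthogonal polynomials. In $d$ variables each node carries $d+1$ parameters, and
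the counterpart of a Gauss or Szeg\H{o} qf is a positive qf with about
$D_n/(d+1)$ nodes. McLaren \cite{McL} took this count as the standard of
efficiency on the sphere, and it guides the numerical construction of qf, see
e.g.\ \cite{XG}. For complex nodes, complex weights and generic moments it is
confirmed by the Alexander--Hirschowitz theorem \cite{AH}, which gives no
information on real nodes, on positivity, or on a prescribed measure.

The proved bounds for positive qf are much weaker. Tchakaloff's theorem
\cite{Tch} gives $N_n\le D_n$. For arbitrary measures in high dimension this
cannot be improved substantially \cite{DK}. In the plane Riener and Schweighofer
\cite{RS} obtained $(3/4+o(1))D_n$, with nodes not necessarily in the support,
and on $S^2$ Cheng and Yu \cite{CY} recently obtained $(13/32+o(1))D_n$. For
total degree on the cube, products of Gauss qf need $(d!/2^d+o(1))D_n$ nodes.
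The factor is $3/4$ for $d=3$ and exceeds $1$ for $d\ge4$. Lattice rules
\cite{SJ} are very efficient, but they are tied to the constant weight on the
torus. For Lebesgue measure on the sphere, cube, ball or simplex of large
dimension we know of no earlier asymptotic improvement of Tchakaloff's bound.

We prove that for every admissible measure
\begin{equation}\label{main}
 \limsup_{n\to\infty}\frac{N_n(\sigma)}{D_n}\le
 \frac{1+C\sqrt{\log d/d}}{d+1},
\end{equation}
with an absolute constant $C$ (Theorem \ref{thmA}). If $M=\T^d$ and $\Omega$ is
a cube, or if $M=\T^3$ and $\Omega$ is an octahedron, the right hand side can be
replaced by $1/(d+1)$ (Theorem \ref{thmB}). For instance, Lebesgue measure on
$[-1,1]^3$ has positive qf of total degree $n$ with $(1/24+o(1))n^3$ nodes, one
third of the number in the Gauss product. For generic weights no constant below
$1/(d+1)$ is possible (Corollary \ref{generic}).

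Orthogonal polynomials play no role in the proofs. We construct qf for the
constant weight on the torus whose nodes determine every polynomial by its values
and gradients. Such qf are stable under perturbation. Section 2 provides two
tools for finding them, and in Section 3 we show that they can be carried over to
every admissible measure. Section 4 contains the constructions. It uses only the
statement of Theorem \ref{transfer} and may be read before Section 3.

\section{Basic lemmas}
For a convex body $K=-K$ let $\mathcal T(K)$ be the real trigonometric
polynomials with frequencies in the interior of $K$. A \emph{$K$-qf} is a
positive qf for Lebesgue measure on $\T^d$ which is exact on $\mathcal T(K)$. Its
\emph{defect} is the dimension of the space of all $f\in\mathcal T(K)$ which have
a double zero, i.e., $f=\nabla f=0$, at every node. The defect may equally be
computed over $\C$. We put
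\begin{equation}\label{theta}
 \vartheta(\Omega)=\inf\ \liminf_{m\to\infty}\frac{N^{(m)}+2\delta^{(m)}}{|K_m|}.
\end{equation}
The infimum is over all sequences of linear images $K_m$ of $\Omega$ which contain
balls about $0$ with radii tending to infinity, and of $K_m$-qf with $N^{(m)}$
nodes and defect $\delta^{(m)}$.

\begin{lemma}\label{complete}
If there is a $K$-qf with $N$ nodes and defect $\delta$, then there is a $K$-qf
with at most $N+2\delta$ nodes and defect $0$.
\end{lemma}

\begin{proof}
Let $V_0\subset\mathcal T(K)$ be the space which defines the defect. Its elements
have integral zero, so no nonzero element is nonnegative. Hence the convex cone
generated by the point evaluations is all of $V_0^*$. Choose $\delta$ evaluations
which form a basis of $V_0^*$. By Carath\'eodory's theorem the negative of their
sum is a positive combination of at most $\delta$ evaluations. Thus there is a
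positive measure $\nu$ with at most $2\delta$ atoms which annihilates $V_0$ and
whose atoms span $V_0^*$.

Let $\nu_v$ arise from $\nu$ by adding the vector $v$ to the weights, and let
$Q_u$ arise from the given qf by adding the vector $u$ to its nodes and weights.
The range of the derivative $J$ of $u\mapsto Q_u\in\mathcal T(K)^*$ at $0$ is the
annihilator of $V_0$. The map
\[
 \Psi(\eta,u,v)=\eta^{-1}(Q_{\eta u}-Q_0)+\nu_v
\]
extends smoothly to $\eta=0$, where it equals $Ju+\nu_v$. This affine map is onto
and vanishes at some $(u_0,0)$. By the implicit function theorem, for small
$\eta>0$ there is a zero $(u,v)$ near $(u_0,0)$ at which the derivative in
$(u,v)$ is still onto. Then $Q_{\eta u}+\eta\nu_v$ is a $K$-qf. A polynomial with
double zeros at its nodes is annihilated by the range of that derivative, and so
it is zero.
\end{proof}

Next we consider nodes on parallel layers, each of which may be translated
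independently. Up to an error which does not depend on the number of layers, the
defect is then controlled by subspaces spanned by exponentials. The proof imitates
the way invariance is deduced from uniqueness for the Harder--Narasimhan
filtration of a vector bundle. Related stationarity arguments for secant varieties
appear in \cite{Adl,BC}.

\begin{lemma}\label{layers}
Let $S\subset\Z^{d-1}$ be finite, let $h_\xi\ge0$ be integers, and let $V$ be the
complex span of $e^{i(\xi\cdot x+ay)}$, $\xi\in S$, $a\in\Z$, $|a|\le h_\xi$. Let
$y_1,\dots,y_N\in\T^1$ be distinct and let $X_1,\dots,X_N\subset\T^{d-1}$ be
finite. For $S'\subset S$ let $r_j(S')$ be the sum of the ranks of the two maps
$f\mapsto(f,\nabla f)|_{X_j}$ and $f\mapsto f|_{X_j}$ on the span of
$e^{i\xi\cdot x}$, $\xi\in S'$. Then there are $t_1,\dots,t_N\in\T^{d-1}$ such
that the elements of $V$ with double zeros on $\bigcup_j(X_j+t_j)\times\{y_j\}$
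form a space of dimension at most
\[
 \max_{S'\subset S}\Big(\sum_{\xi\in S'}2h_\xi-\sum_{j=1}^Nr_j(S')\Big)+3|S|^2 .
\]
\end{lemma}

\begin{proof}
Put $z=e^{iy}$, $z_j=e^{iy_j}$ and $t=(t_1,\dots,t_N)$. Let $H_k(t)$ be the space
of polynomial vectors $(F_\xi(z))_{\xi\in S}$ with $\deg F_\xi\le2h_\xi+k$ for
which $\sum e^{i\xi\cdot x}z^{-h_\xi}F_\xi(z)$ has the prescribed double zeros. We
have to estimate $\dim H_0(t)$. Let $U_k(t)$ be the span of $H_k(t)$ over the
field $\C(z)$. Outside the zero set of a nonzero trigonometric polynomial in $t$,
the spaces $H_k(t)$, $k\le2|S|+2$, have bases which are rational in the
exponentials of the coordinates of $t$, and $\dim U_k(t)$ has a constant value
$u_k$. We call such $t$ generic. Since $u_0\le u_2\le\dots\le|S|$, there is a
$k\le2|S|$ with $u_k=u_{k+2}$.

Let $t,t'$ be generic and differ only in the $j$-th entry. Then
$(z-z_j)^2H_k(t)\subset H_{k+2}(t')$, hence
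$U_k(t)\subset U_{k+2}(t')=U_k(t')$, and equality holds. A generic $t$ is joined
to almost every $t'$ through generic points by changing one entry at a time.
Therefore $U=U_k(t)$ does not depend on the generic point $t$. Adding the same
$\tau$ to all $t_j$ shows that $U$ is invariant under
$\operatorname{diag}(e^{-i\xi\cdot\tau})$. For suitable $\tau$ this matrix has
distinct eigenvalues. Thus $U=\C(z)^{S'}$ for some $S'\subset S$.

Fix a generic $t$ and put $H=H_k(t)$; we may assume $H\ne0$. Let $H^{(l)}$ consist
of the elements of $H$ divisible by $z^l$, and let $\rho_l$ be its rank over
$\C(z)$. Elements of $H^{(l)}$ with independent coefficients of $z^l$ are
independent over $\C(z)$. So $\dim H^{(l)}/H^{(l+1)}\le\rho_l$, and
$\sum_{l\ge1}\rho_l\ge\dim H-|S'|$. Choose a basis of $U$ in $H$ with $\rho_l$
elements in $H^{(l)}$ for every $l$. Its determinant is a nonzero polynomial of
degree at most $\sum_{\xi\in S'}(2h_\xi+k)$, which vanishes at $0$ to order at
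least $\dim H-|S'|$.

Let $\mathcal O$ be the local ring at $z_j$. The double zeros on the $j$-th layer
define a submodule of $\mathcal O^{S'}$ of codimension $r_j(S')$, and it contains
our basis. Hence the determinant vanishes at $z_j$ to order at least $r_j(S')$.
Counting zeros we get
\[
 \dim H_0(t)\le\dim H\le|S'|+\sum_{\xi\in S'}(2h_\xi+k)-\sum_jr_j(S').\qedhere
\]
\end{proof}

\section{The Transfer Theorem}
Three known ideas enter this section. The first is Beurling's method of weak
limits in sampling theory \cite{Beu}; see \cite{Hua} for the local
Paley--Wiener structure of polynomial spaces. The second is the use of a maximal
function in polynomial inequalities with doubling weights \cite{MT,Dai}. The third
is to move nodes with the help of a Marcinkiewicz--Zygmund inequality and a fixed
point argument, as in \cite{BRV}.

Let $\sigma$ be admissible and let $\varrho$ be the geodesic distance. By the
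doubling property we can fix $A>0$ such that for all $z$ and $n$
\begin{equation}\label{doub}
 \int_M(1+n\varrho(x,z))^{-A}d\sigma(x)\le C\sigma(B(z,1/n)).
\end{equation}
Let $\mathcal B$ be the set of continuous $F$ on $\R^d$ with
$|F(u)|\le(1+|u|)^A$ whose spectrum, i.e., the support of the Fourier transform,
lies in $\Omega$. Fix a smooth radial $\psi\ge0$ with integral $1$ and support in
the unit ball, and put $\psi_L(u)=L^{-d}\psi(u/L)$.

\begin{lemma}\label{flat}
Let $c>\vartheta(\Omega)$. There is a periodic discrete set $X\subset\R^d$ of
density at most $c|\Omega|/(2\pi)^d$, and a periodic measure
$\nu=\sum_{u\in X}a_u\delta_u$, $a_u>0$, such that:
\begin{itemize}
\item[a)] if $F\in\mathcal B$ has double zeros on a translate of $X$, then $F=0$;
\item[b)] $\int\psi_LF\,(d\nu'-du)\to0$ as $L\to\infty$, uniformly for
$F\in\mathcal B$ and all translates $\nu'$ of $\nu$.
\end{itemize}
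\end{lemma}

\begin{proof}
Choose $0<\eps<1$ with $c(1+3\eps)^{-d}>\vartheta(\Omega)$. By Lemma
\ref{complete} there is a linear image $K$ of $\Omega$ with
$[-\frac12,\frac12]^d\subset\frac\eps4K$ and a $K$-qf of defect $0$ with at most
$c(1+3\eps)^{-d}|K|$ nodes. Let $B$ be linear with $BK=(1+3\eps)\Omega$. Then
$B\Z^d+\eps\Omega=\R^d$. Pull the qf back by $u\mapsto B^Tu$ and normalize it to
mean density $1$. This gives $\nu$ and $X$, and $X$ has the required density. The
Fourier transform of $d\nu-du$ vanishes in the interior of $(1+3\eps)\Omega$. Let
$\kappa$ be a Schwartz function with spectrum in $\eps\Omega$ and
$\widehat\kappa=1$ near $0$.

a) After a translation, $\kappa F$ is a Schwartz function with double zeros on
$X$. For $k\in\eps\Omega$ the periodization of $e^{-ik\cdot u}\kappa F$ has its
frequencies in $B\Z^d\cap(1+2\eps)\Omega$ and has double zeros on $X$, so it
vanishes. Hence $\widehat{\kappa F}=0$ on $k+B\Z^d$ for all these $k$, and $F=0$.

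b) The Schwartz function $(\psi_L*\kappa)F$ has spectrum in $(1+\eps)\Omega$ and
is therefore annihilated by $d\nu'-du$. The difference $\psi_L-\psi_L*\kappa$ has
Fourier transform $\widehat\psi(L\xi)(1-\widehat\kappa(\xi))$ and tends to zero in
the Schwartz space.
\end{proof}

We fix $c$, $X$ and $\nu$. Up to the end of the section, constants $C$ depend only
on $M,\Omega,\sigma,A,\psi$ and $\nu$. For $f\in\Pi_n$ put
\[
 f^*(x)=\max_{y\in M}\frac{|f(y)|}{(1+n\varrho(x,y))^A},\qquad
 f^\sharp=|f|+\frac{|\nabla f|}n,\qquad \|f\|=\int f^*d\sigma .
\]
Note that $f^*(y)\le(1+n\varrho(x,y))^Af^*(x)$. Let $h$ be the support function
of $\Omega$. If $\gamma$ is a geodesic with unit initial direction $v$, then
$s\mapsto f(\gamma(s/n))$ has spectrum in $[-h(v),h(v)]$, where $h(v)=1$ on the
sphere. It is therefore reproduced by convolution with a fixed Schwartz function,
and differentiation gives
\begin{equation}\label{bern}
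 n^{-1}|\nabla f|+n^{-2}|\nabla^2f|\le Cf^* .
\end{equation}

By a \emph{chart} $\varphi$ we mean normal coordinates on the sphere, or a map
$u\mapsto x_0+gu$, $g\in G$, on the torus, restricted to $|u|<1$. Put
\[
 \nu_{\varphi,n}=n^{-d}\sum_{u\in X,\,|u|<n}a_u\delta_{\varphi(u/n)},\qquad
 k(x,y)=c_{n,L}\,\psi(n\varrho(x,y)/L),
\]
where $\psi$ is regarded as a function of the radius and $c_{n,L}$ is such that
$\int k(x,y)dy=1$.

\begin{lemma}\label{local}
Let $\varphi$ be a chart, $x=\varphi(p)$ and $f\in\Pi_n$.
\begin{itemize}
\item[a)] There is a constant $R\ge1$ such that for $n\ge R$ and $|p|\le1/R$
\[
 |f(x)|\le R\max\{f^\sharp(z):z\in\varphi(X/n),\ \varrho(x,z)\le R/n\}
 +\tfrac12f^*(x).
\]
\item[b)] For $\theta>0$ and every sufficiently large $L$ there is an $r>0$ such
that for $n\ge1/r$ and $|p|\le r$
\[
 \Big|\int k(x,y)f(y)\,(d\nu_{\varphi,n}(y)-dy)\Big|\le\theta f^*(x).
\]
\end{itemize}
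The numbers $R$ and $r$ do not depend on $\varphi$ and $f$.
\end{lemma}

\begin{proof}
Consider sequences $n\to\infty$, $p_n\to0$, $\varphi_n$ and $f_n\in\Pi_n$ with
$f_n^*(\varphi_n(p_n))=1$. By \eqref{bern}, along a subsequence
$f_n(\varphi_n(p_n+u/n))$ converges locally in $C^1$ to a function $F$ with
$|F(u)|\le(1+|u|)^A$. For $|v|=1$ the function $s\mapsto F(u+sv)$ is a limit, with
a uniform polynomial bound, of rescaled restrictions of the $f_n$ to geodesics.
Its spectrum thus lies in $[-h(v),h(v)]$. As $u$ is arbitrary, the spectrum of $F$
lies in the slab $|\xi\cdot v|\le h(v)$, and as $v$ is arbitrary,
$F\in\mathcal B$. By periodicity we may also assume that the translates of $\nu$
by $-np_n$ converge to a translate $\nu'$.

If a) failed for every $R$, we would obtain such an $F$ with $|F(0)|\ge1/2$ and
with double zeros on the support of $\nu'$, contrary to Lemma \ref{flat}a). If $L$
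is so large that the integrals in Lemma \ref{flat}b) have modulus at most
$\theta/2$, then a failure of b) for every $r$ is excluded in the same way.
\end{proof}

\begin{thm}\label{transfer}
For every admissible $\sigma$ we have
$\limsup_{n\to\infty}N_n(\sigma)/D_n\le\vartheta(\Omega)$.
\end{thm}

\begin{proof}
Step 1) Construction of an approximate qf $Q$. Let $\eps>0$, and let
$0<\theta<1$ be a small number which will be chosen in terms of the constants $C$.
Take a large $L$ and an $r\le1/R$ as in Lemma \ref{local}b).

The mirrors of $G$ cut $M$ into $|G|$ chambers. Applying Vitali's theorem in one
of them, we find finitely many disjoint open balls of radius less than $r$ which
are freely permuted by $G$ and cover $M$ up to arbitrarily small volume. We give
them centred charts which are permuted by $G$ as well. Let $\nu_n$ be the sum of
the measures $\nu_{\varphi,n}$, each restricted to its ball. For small $r$ and
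large $n$, by \eqref{dim}, its atoms form at most $(1+\eps)cD_n$ orbits.

By the theorems of Lusin and Egorov there is a compact set $E$ in the union of the
balls, with $|M\setminus E|<\eps\theta^d$, such that $w|_E$ is continuous and
positive and $s^{-d}\int_{B(x,s)}|w-w(x)|\to0$ uniformly for $x\in E$ as $s\to0$.
Let $\tilde w$ be a positive continuous extension of $w|_E$ to $M$. Let $E_n$ be
the $2L/n$-neighbourhood of $E$, and put
\[
 \chi(y)=\int_{E_n}k(x,y)\,dx,\qquad
 v(y)=\int_{E_n}k(x,y)\tilde w(x)\,dx=(1+o(1))\chi(y)\tilde w(y).
\]
Then $0\le\chi\le1$. We have $\chi=1$ up to distance $L/n$ from $E$ and $\chi=0$
beyond distance $3L/n$. Moreover $|\nabla\chi|\le Cn/L\le n/(4R)$, since $L$ is
large.

For $0<s\le1$ we can partition $M$ into \emph{$s$-cells} of diameter at most $s/n$
and volume at least $(s/n)^d/C$. Choose a point $y_P$ in each $\theta$-cell $P$
and define
\[
 Q=v\,\nu_n+\sum_P\Big(\int_P(1-\chi)\,d\sigma\Big)\delta_{y_P}.
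\]
A cell with nonzero weight lies in $M\setminus E$. Hence the sum has at most
$C\eps n^d$ atoms.

Step 2) For all large $n$ and all $f\in\Pi_n$ we claim that
\begin{equation}\label{three}
 \Big|\int f\,dQ-\int f\,d\sigma\Big|\le C\theta\|f\|,\qquad
 \int f^*dQ\le C\|f\|,\qquad \|f\|\le C\int f^\sharp dQ,
\end{equation}
where $C$ is independent of $\theta$, $L$ and $E$.

On every $1$-cell $f^*$ is constant up to the factor $2^A$. If $P$ is a $1$-cell
or a ball of radius $1/n$ within distance $4L/n$ of $E$, then
\begin{equation}\label{leb}
 \int_P|w-\tilde w|\,dx=o(n^{-d})=o(\sigma(P))
\end{equation}
uniformly in $P$. In particular $\int_Pv\,d\nu_n\le C\sigma(P)$, and the second
inequality follows. For the first one, multiply Lemma \ref{local}b) by
$\tilde w(x)$ and integrate over $E_n$. This yields
\[
 \Big|\int fv\,d\nu_n-\int fv\,dy\Big|\le\theta\int_{E_n}f^*\tilde w\,dx
 \le C\theta\|f\|.
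\]
By \eqref{leb}, $\int fv\,dy=\int f\chi\,d\sigma+o(1)\|f\|$. By \eqref{bern}, the
sum over the $\theta$-cells, applied to $f$, differs from
$\int f(1-\chi)d\sigma$ by at most $C\theta\|f\|$.

For the third inequality we first show that for every $y\in M$
\begin{equation}\label{point}
 |f(y)|\le C\int\frac{f^\sharp(z)\,dQ(z)}{(1+n\varrho(y,z))^A\,\sigma(B(z,1/n))}
 +\tfrac12f^*(y).
\end{equation}
If $\chi(y)\ge1/2$, then $\chi\ge1/4$ within distance $R/n$ of $y$. By \eqref{leb}
each atom $z$ of $\nu_n$ in this region has $Q$-weight at least
$\sigma(B(z,1/n))/C$, and Lemma \ref{local}a) applies. Now let $\chi(y)<1/2$. By
\eqref{bern} there is a constant $0<s_0\le1$ such that
$|f(y)|\le|f(z)|+\frac12f^*(y)$ whenever $\varrho(y,z)\le2s_0/n$. We require
$\theta\le s_0$. The nodes $y_P$ within this distance of $y$ have total weight at
least $\sigma(B(y,s_0/n))/4$. Averaging over them and using the doubling property
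we get \eqref{point}.

Divide \eqref{point} by $(1+n\varrho(x,y))^A$ and take the maximum over $y$. It
follows that $f^*(x)$ is at most $2C$ times the integral in \eqref{point} with $x$
in place of $y$. Integration in $x$ and \eqref{doub} complete the proof of
\eqref{three}.

Step 3) Correction. From now on $f\in\Pi_n^G$. Then $f$, $f^*$ and $f^\sharp$ are
invariant, so \eqref{three} persists if we merge all nodes of an orbit into one.
Thus we may assume $Q=\sum\mu_j\delta_{z_j}$ with at most
$(1+\eps)cD_n+C\eps n^d$ nodes. For $p=(s_j,t_j)_j$, with real $s_j$ and tangent
vectors $t_j$ at $z_j$, let $|p|=\max_j\max(|s_j|,|t_j|)$ and
\[
 Q_pf=\sum\mu_j(1+s_j)f(\exp_{z_j}(t_j/n)),\qquad
 (Tp)f=\sum\mu_j\big(s_jf(z_j)+t_j\cdot\nabla f(z_j)/n\big).
\]
We give $(\Pi_n^G)^*$ the norm dual to $\|\cdot\|$. By \eqref{bern} and the second
inequality in \eqref{three}, $\|Q_p-Q-Tp\|\le C|p|^2$ for $|p|\le1/2$. By the third
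inequality and the Hahn--Banach theorem, every functional $\ell$ equals $Tp$ for
some $p$ with $|p|\le C\|\ell\|$. Let $\rho=1/(2C^2)\le1/2$ and
$\theta\le\rho^2$. For $|p|\le\rho$ the set
\[
 \{p':|p'|\le\rho,\ Tp'=(\sigma-Q)-(Q_p-Q-Tp)\}
\]
is then nonempty and convex, and this correspondence has a closed graph.
Kakutani's theorem gives a fixed point $p$, and $Q_p$ is a positive qf which is
exact on $\Pi_n^G$. Finally let $\eps\to0$ and $c\to\vartheta(\Omega)$.
\end{proof}

\section{Asymptotics of the number of nodes}
The following observation will be used repeatedly. Let $\Lambda\subset\Z^d$ have
finite index, and let $\Lambda^\perp\subset\T^d$ be its annihilator. The
equal-weight rule on $\Lambda^\perp$ integrates $e^{i\xi\cdot x}$ exactly unless
$\xi\in\Lambda\setminus\{0\}$. Furthermore, $\sum c_\xi e^{i\xi\cdot x}$ has
double zeros on $\Lambda^\perp+b$ if and only if
\begin{equation}\label{class}
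 \sum_{\xi\in\mathcal C}c_\xi e^{i\xi\cdot b}(\xi,1)=0
 \quad\text{for every residue class $\mathcal C$ modulo $\Lambda$}.
\end{equation}

\begin{thm}\label{thmA}
There is an absolute constant $C$ such that for all $d\ge2$, all $M,\Omega,G$ as
above and every admissible $\sigma$
\[
 \limsup_{n\to\infty}\frac{N_n(\sigma)}{D_n}\le\frac{1+C\sqrt{\log d/d}}{d+1}.
\]
\end{thm}

We shall use two cosets of a lattice which has just under $d$ pairs of nonzero
points in $\Omega$. The shift between the cosets cancels these frequencies, and its
remaining freedom makes the defect small. The lattice is found by the moment method
of Rogers and Schmidt \cite{Rog,Sch}. In the following lemma and in the proof of the
theorem all constants $C$ are absolute.

For a lattice $\Lambda\subset\R^d$ and $k\in\R^d/\Lambda$ put
$Y(k)=(k+\Lambda)\cap\operatorname{int}\Omega$, and let $Z$ be the set of
lexicographically positive points of $\Lambda\cap\operatorname{int}\Omega$. Given
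an integer $J$, we call $k$ \emph{good} if $\#Y(k)\le2J$, if $\#Z\le J-2$, and if
every subset with at most $J$ elements of
\[
 \Sigma(k)=(Y(k)\times\{1\})\cup(Z\times\{0\})\subset\R^{d+1}
\]
is linearly independent. Otherwise $k$ is \emph{bad}.

\begin{lemma}\label{random}
There are absolute constants $C_0$ and $d_0$ with the following property. Let
$d\ge d_0$, $\eps=C_0\sqrt{\log d/d}$, $J=\lfloor(1-\eps)d\rfloor$ and
$|\Omega|=\lambda:=2(1-4\eps)d$. Then there is a lattice $\Lambda$ of covolume $1$
with
\[
 \int_{k\ \mathrm{bad}}(1+\#Y(k))\,dk<\eps .
\]
\end{lemma}

\begin{proof}
Choose $\Lambda$ according to the invariant probability measure on lattices of
covolume $1$, and then $k$ uniformly. The Siegel--Rogers formula \cite{Rog,Sch}
states that, for $i<d$ and Borel $F\ge0$, the expected sum of $F$ over the linearly
independent $i$-tuples in $\Lambda$ is $\int_{\R^{di}}F$. More generally, for fixed
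integers $h_1,\dots,h_i$,
\begin{equation}\label{mean}
 \mathbb E\sum F(u_1,\dots,u_i)=\int_{\R^{di}}F ,
\end{equation}
where the sum is over $u_l\in h_lk+\Lambda$ such that the vectors $(u_l,h_l)$ are
independent. Indeed, a substitution from $GL_i(\Z)$ reduces this to the case
$h_2=\dots=h_i=0$, and if $h_1\ne0$ we average over $k$ first.

Let $E_j$ be the expected number of minimal dependent subsets of $\Sigma(k)$ with
$j$ elements, $2\le j\le J$. Each of them satisfies a primitive integer relation
$b=(b_1,\dots,b_j)$ without zero entries. If $j=2$, both vectors belong to
$Z\times\{0\}$, and so $|b|^2\ge5$. Fix $b$ and one of the $2^j$ patterns of last
coordinates. Complete $b$ to a matrix in $GL_j(\Z)$ and apply \eqref{mean} with
$i=j-1$. We obtain
\[
 E_j\le\frac{(2\lambda)^j}{j!}\sum_bp_b ,
\]
where $p_b$ is the density at $0$ of $\sum b_l\xi_l$ for independent $\xi_l$ which
are uniformly distributed in $\Omega$.

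The Rogers--Brascamp--Lieb--Luttinger inequality \cite{BLL} states that an integral
$\int\prod_lf_l(\sum_m\alpha_{lm}u_m)\,du$, with $f_l\ge0$ and real $\alpha_{lm}$,
does not decrease under symmetric decreasing rearrangement of the $f_l$. So in
estimating $p_b$ we may replace $\Omega$ by the ball of volume $\lambda$, of radius
$R$, say. The uniform density on this ball is at most $\gamma$ times the Gaussian
density with covariance $(R^2/d)I$, where by Stirling's formula
\[
 1\le\gamma=\lambda^{-1}(2\pi eR^2/d)^{d/2}\le C\sqrt d .
\]
Omitting summands does not decrease the supremum of the density. We keep the $i$
coefficients of largest modulus, $1\le i\le j$, whose squares add up to at least
$i|b|^2/j$. Since $\gamma\lambda\ge1$, this gives
\[
 p_b\le\gamma^i\Big(\frac{ej}{i|b|^2}\Big)^{d/2}.
\]
In particular $E_2\le Cd^3(e/5)^{d/2}$. For $j\ge3$ we use
$|b|^d\ge j^{d/2}\prod|b_l|^{d/j}$ and $\sum_{m\ge1}m^{-d/j}\le d/(d-j)$, and find
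\[
 E_j\le\frac{(4d)^j}{j!}\,\gamma^i\Big(\frac ei\Big)^{d/2}
 \Big(\frac{2d}{d-j}\Big)^j .
\]
Take $i=\min(j,\lceil d/\log d\rceil)$, so that $\gamma^i\le C^d$, and note that
$(4d)^j/j!\le e^{4d}$. Then
\[
 E_j\le\begin{cases}
 e^{C\sqrt d\log d}(e/3)^{d/2},&3\le j\le\sqrt d,\\
 C^dd^{-d/4},&\sqrt d<j\le d/2,\\
 (C/C_0)^d,&d/2<j\le J.\end{cases}
\]
For large $C_0$, therefore, the probability that $\Sigma(k)$ has a dependent subset
with at most $J$ elements is exponentially small in $d$.

Let $s=\lfloor\eps d\rfloor$. By \eqref{mean} the expected numbers of independent
ordered $s$-tuples in $Y(k)\times\{1\}$ and in $Z$ are $\lambda^s$ and
$(\lambda/2)^s$. By Markov's inequality, the probability that $k$ is bad although
there is no such dependent subset is at most
\[
 \Big(\frac{\lambda}{2J-s}\Big)^s+\Big(\frac{\lambda/2}{J-1-s}\Big)^s
 \le2(1-\eps)^s\le4d^{-C_0^2}.
\]
Finally $\mathbb E(\#Y(k))^2=\lambda^2+\lambda$ by \eqref{mean}. By the
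Cauchy--Schwarz inequality the expectation of the integral in the statement is less
than $\eps$ for large $C_0$ and $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
For bounded $d$ the assertion follows from Tchakaloff's theorem by enlarging $C$.
Let $d$ be large. Since $\vartheta$ is invariant under linear maps, we may scale
$\Omega$ and choose $\Lambda$ as in Lemma \ref{random}. Good points exist, so $Z$
is independent and has at most $J-2$ elements.

For a positive integer $m$ we work on the torus with frequency lattice
$m^{-1}\Lambda$. When this lattice is identified with $\Z^d$, the body $\Omega$
becomes a body $K_m$ of volume $\lambda m^d$, and $\Lambda^\perp$ has $m^d$ points.
The residue classes of frequencies are the sets $Y(k)$ with
$k\in m^{-1}\Lambda/\Lambda$.

Choose $b_0$ with $g\cdot b_0=\pi$ for all $g\in Z$. If $k$ is good and
$\xi\ne\xi'$ belong to $Y(k)$, then $\xi-\xi'$ is not in the span of $Z$. Hence
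there is a vector $v\perp Z$ such that $\xi\mapsto\xi\cdot v$ is injective on each
of the finitely many good classes. Put $b=b_0+\tau v$. For every real $\tau$ the
average of the rules on $\Lambda^\perp$ and on $\Lambda^\perp+b$ is a $K_m$-qf,
because $1+e^{\pm ig\cdot b}=0$ for $g\in Z$.

By \eqref{class}, the contribution of $Y(k)$ to the defect is the nullity of the
matrix with the columns
\[
 \big((\xi,1),\ e^{i\xi\cdot b}(\xi,1)\big)\in\C^{2d+2},\qquad\xi\in Y(k).
\]
Let $k$ be good. Choose a real number $\beta$, different from all $\xi\cdot v$,
with at most $J$ of these values on either side. Multiply the last $d+1$ rows by
$e^{-i\tau\beta}$, and divide each column with $\xi\cdot v>\beta$ by
$e^{i\tau(\xi\cdot v-\beta)}$. As $\tau\to-i\infty$ the matrix tends to a block
diagonal one, and each block has independent columns. Thus some minor of maximal
order is a nonzero entire function of $\tau$. Consequently there is a real $\tau$
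for which no good class contributes, and then
\[
 \delta^{(m)}\le\sum_{k\in m^{-1}\Lambda/\Lambda,\ k\ \mathrm{bad}}\#Y(k).
\]
Whether $k$ is good depends only on the subset $Y(k)-k$ of $\Lambda$, which is
locally constant off the closed null set $\partial\Omega+\Lambda$. Hence the Riemann
sums converge and $\delta^{(m)}\le\eps m^d$ for large $m$. It follows that
\[
 \vartheta(\Omega)\le\frac{2+2\eps}{\lambda}=\frac{1+\eps}{(1-4\eps)d},
\]
and Theorem \ref{transfer} gives the assertion.
\end{proof}

In the following cases the parameter count is reached in fixed dimension.

\begin{thm}\label{thmB}
Let $M=\T^d$ and let $\sigma$ be admissible. Suppose that
\begin{itemize}
\item[a)] $\Omega=[-1,1]^d$, $d$ arbitrary, or
\item[b)] $d=3$ and $\Omega=\{\xi:|\xi_1|+|\xi_2|+|\xi_3|\le1\}$.
\end{itemize}
Then $N_n(\sigma)\le(1+o(1))D_n/(d+1)$.
\end{thm}

For b) we shall stack two-dimensional lattice rules. To apply Lemma \ref{layers} we
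need an inequality for subsets of the square $W=(-1,1)^2$. For $x,y,t\in(0,1)$ let
\[
 \mathcal P(x,y,t)=\{(x,t),\,(x-1,t),\,(y,t-1),\,(y-1,t-1)\}.
\]
For a Borel set $U\subset W$ put $c_U=\#(U\cap\mathcal P(x,y,t))$ and
\[
 r(U)=\int_{(0,1)^3}\big(\min(c_U,3)+\min(c_U,1)\big)\,dx\,dy\,dt .
\]
Let $U^T$ be obtained from $U$ by interchanging the coordinates. The first step in
the next proof is an instance of Border's feasibility inequality \cite{Bor}; we
verify it directly.

\begin{lemma}\label{hall}
$\frac12\big(r(U)+r(U^T)\big)\ge\frac34\int_U(2-|s+t|)\,ds\,dt$.
\end{lemma}

\begin{proof}
Step 1) Let $P,\tilde P:(0,1)\to[0,1]$ be concave with $\int P+\int\tilde P=1$. We
claim that for all Borel sets $I,\tilde I\subset(0,1)$
\begin{equation}\label{border}
 \int_IP+\int_{\tilde I}\tilde P\ge|I|\,|\tilde I| .
\end{equation}
This is trivial if one of the functions vanishes. Otherwise we may assume
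$\int\tilde P=1/(2\kappa)$ with $\kappa\ge1$. The increasing rearrangements of $P$
and $\tilde P$ are concave. Their differences with $\min(1,\kappa u)$ and
$u/\kappa$, respectively, have integral zero and change sign at most once, from $+$
to $-$. Hence the left side of \eqref{border} is at least
$\int_0^{|I|}\min(1,\kappa u)du+|\tilde I|^2/(2\kappa)$. This suffices, as
$\int_0^{|I|}(|\tilde I|-\min(1,\kappa u))du\le|\tilde I|^2/(2\kappa)$.

Call an even function $\phi\ge0$ on $W$ \emph{balanced} if
$P(x,t)=\phi(x,t)+\phi(x-1,t)$ is concave in $x$, at most $1$, and satisfies
$\int_0^1(P(x,t)+P(x,1-t))dx=1$ for $0<t<1$. Then $\int_W\phi=1$. For fixed $t$
apply \eqref{border} to $P(x,t)$ and $P(1-y,1-t)$, with $I$ and $\tilde I$ the sets
on which the upper and the lower pair of $\mathcal P$ miss $U$. Integration in $t$
shows that $|\{c_U=0\}|\le\int_{W\setminus U}\phi$, that is,
$|\{c_U>0\}|\ge\int_U\phi$. Now $\min(c_U,3)=c_U-1+\min(c_{W\setminus U},1)$. So
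for any two balanced functions $\phi_+$ and $\phi_-$
\begin{equation}\label{rU}
 r(U)\ge|U|-1+\int_{W\setminus U}\phi_-+\int_U\phi_+=\int_U(1+\phi_+-\phi_-).
\end{equation}

Step 2) For $x,t\in[0,1]$ put $p=x+t-1$, $q=t^2(1-t)/4\le1/27$ and
\begin{align*}
 g_1&=\tfrac12-\tfrac34(x+t),&
 g_2&=\tfrac12-\tfrac34|p|+\tfrac14p+\tfrac34p(t-x),\\
 P_-&=\tfrac12-\tfrac14(x+t)+xt+(2x-1)q,& P_+&=P_-+g_1+g_2 .
\end{align*}
The four functions in the following table are concave in $x$. Their values at the
endpoints show that they are nonnegative.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|ll}
 &x=0&x=1\\ \hline
 P_-&\frac12-\frac14t-q&\frac14+\frac34t+q\\
 P_-+g_1&1-t-q&q\\
 P_-+g_2&\frac34t^2-q&\frac34-\frac12t+\frac34t^2+q\\
 P_+&\frac12-\frac34t(1-t)-q\quad&\frac14(1-t)^2(2-t)
\end{array}
\]
As $P_-$ is affine in $x$, the table also gives $P_-\le1$. Further,
$P_+=(1-x)(1-t)+g_2+(2x-1)q$. Using $(1-x)(1-t)\le(1-p)^2/4$ and
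$p(t-x)\le|p|(1-|p|)\le1/4$ we get $P_+\le\frac34+\frac3{16}+\frac1{27}<1$. Direct
integration yields
\[
 \int_0^1P_-\,dx=\tfrac38+\tfrac14t,\qquad\int_0^1P_+\,dx=\tfrac58-\tfrac14t .
\]
Define even functions $g,\phi_-,\phi_+$ on $W$ by $g(x,t)=g_1$, $g(x-1,t)=g_2$ and
\[
 \phi_-(x,t)=\max(0,-g_1),\qquad\phi_-(x-1,t)=P_--\phi_-(x,t),\qquad
 \phi_+=\phi_-+g .
\]
By the above, $\phi_+$ and $\phi_-$ are balanced, and \eqref{rU} gives
$r(U)\ge\int_U(1+g)$. The function $g_1$ is symmetric. On the quadrant of the points
$(x-1,t)$, interchanging the coordinates and changing their signs replaces $p$ by
$-p$ and preserves $t-x$. Therefore
$\frac12(g(s,t)+g(t,s))=\frac12-\frac34|s+t|$ a.e.\ on $W$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Theorem \ref{transfer} it is enough to show that $\vartheta(\Omega)\le1/(d+1)$.

a) We construct lattices $\Lambda_d$ with $\Lambda_d\cap(-1,1)^d=\{0\}$ and
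homomorphisms $\pi_d:\Lambda_d\to\Z/(d+1)\Z$ with the following property: every
translate of $[-1,1)^d$ contains exactly $d+1$ lattice points, they are affinely
independent, and $\pi_d$ is injective on them. Start with $\Lambda_1=\Z$ and
reduction modulo $2$. Put
\[
 \Lambda_d=\Big\{\Big(\xi,\frac{2j}{d+1}\Big):\xi\in\Lambda_{d-1},\ j\in\Z,\
 j\equiv\pi_{d-1}(\xi)\bmod d\Big\},
\]
and let $\pi_d$ be the residue of $j$ modulo $d+1$. A translate of the cube admits
$d+1$ consecutive values of $j$. Each of them belongs to exactly one of the $d$
available points $\xi$, and only the first and the last belong to the same one. This
gives the stated property. A lattice point in the open cube has $\xi=0$ and
$d\mid j$, hence $j=0$. Thus $\Lambda_d$ has covolume $2^d/(d+1)$. Identifying
$m^{-1}\Lambda_d$ with $\Z^d$, we see from \eqref{class} that $\Lambda_d^\perp$
carries a $K_m$-qf with $m^d$ nodes and defect $0$, where $|K_m|=(d+1)m^d$.

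b) Let $L=3m^3$ and
\[
 K_m=\{(ms,mt,La):|s|\le1,\ |t|\le1,\ |a|\le1-|s+t|/2\}.
\]
In the variables $(s,t,a)$ this is the octahedron with vertices $\pm(1,1,0)$,
$\pm(1,-1,1)$, $\pm(1,-1,-1)$. Its volume is $|K_m|=16m^2L/3=16m^5$.

For $l=0,\dots,m-1$ let $\Gamma_l\subset\Z^2$ be generated by $(m,0)$ and $(l,m)$.
Take $N=4m^3=4L/3$ equally spaced levels $y_j\in\T^1$. Let each of the $2m$ groups
$\Gamma_l^\perp$, $(\Gamma_l^T)^\perp$ serve as $X_j$ for $N/(2m)$ of the levels.
The lattices $\Gamma_l$ and $\Gamma_l^T$ meet $S=\Z^2\cap(-m,m)^2$ only in $0$, and
$N\ge L$. Hence, for all translations $t_j$, the equal-weight rule on
$\bigcup(X_j+t_j)\times\{y_j\}$ is a $K_m$-qf. It has $m^2N=|K_m|/4$ nodes.

For $S'\subset S$ let $U$ be the union of the squares $m^{-1}(\xi+[0,1)^2)$,
$\xi\in S'$. The classes modulo $\Gamma_l$ meet $\{-m,\dots,m-1\}^2$ in the
parallelograms
\[
 \{(x,t),(x-m,t),(y,t-m),(y-m,t-m)\},
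\]
where $0\le x,y,t<m$ and $y\equiv x-l\bmod m$. Any three vertices of a parallelogram
are affinely independent. By \eqref{class}, a class with $c$ points in $S'$
therefore contributes $\min(c,3)+\min(c,1)$ to $r_j(S')$. Summing over the levels and
using Lemma \ref{hall} we obtain
\[
 \sum_jr_j(S')=\tfrac12Nm^2\big(r(U)+r(U^T)\big)\ge Lm^2\int_U(2-|s+t|)\,ds\,dt .
\]
On the other hand, the frequencies of $\mathcal T(K_m)$ above $\xi\in S$ are
$|a|\le h_\xi$, where $2h_\xi\le L(2-|\xi_1+\xi_2|/m)$. Hence
\[
 \sum_{\xi\in S'}2h_\xi\le Lm^2\int_U(2-|s+t|)\,ds\,dt+8Lm .
\]
By Lemma \ref{layers} the $t_j$ can be chosen so that the defect is at most
$8Lm+3|S|^2\le72m^4=o(|K_m|)$. Thus $\vartheta(\Omega)\le1/4$.
\end{proof}

\begin{cor}\label{generic}
For all $w$ in a residual subset of the positive continuous $G$-invariant functions,
with the uniform topology, we have $N_n(\sigma)\ge D_n/(d+1)$ for every $n$. For
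these $w$
\[
 1\le\liminf_{n\to\infty}\frac{(d+1)N_n(\sigma)}{D_n}
 \le\limsup_{n\to\infty}\frac{(d+1)N_n(\sigma)}{D_n}\le1+C\sqrt{\frac{\log d}d},
\]
and in the cases of Theorem \ref{thmB} the limit exists and equals $1$.
\end{cor}

\begin{proof}
If $(d+1)N<D_n$, the functionals on $\Pi_n^G$ given by qf with $N$ nodes form a
countable union of compact null sets. The map which sends a continuous invariant $w$
to the functional $f\mapsto\int fw\,dx$ is linear, continuous and onto, hence open.
So the preimage of this union is meagre.
\end{proof}

\section{Connection to positive qf on the cube, the ball and the simplex}
Let $\mathcal D\subset\R^d$ be the cube $[-1,1]^d$, the unit ball, or the simplex
$\{x_i\ge0,\ \sum x_i\le1\}$. By a Jacobi weight we mean, respectively,
\[
 \prod(1-x_i)^{\alpha_i}(1+x_i)^{\beta_i},\qquad(1-|x|^2)^\alpha,\qquad
 \Big(1-\sum x_i\Big)^{\alpha_0}\prod x_i^{\alpha_i},
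\]
with all exponents greater than $-1$. Lebesgue measure is included.

\begin{cor}\label{classical}
Let $N_n$ be the least number of nodes of a qf of total degree $n$ for a Jacobi
weight on $\mathcal D$, with positive weights and all nodes in $\mathcal D$. Then
\[
 \limsup_{n\to\infty}\binom{n+d}d^{-1}N_n\le\frac{1+C\sqrt{\log d/d}}{d+1}.
\]
On the cube $[-1,1]^3$ we have $N_n\le(1/24+o(1))n^3$.
\end{cor}

\begin{proof}
Map $\T^d$ onto the cube by $x\mapsto(\cos x_1,\dots,\cos x_d)$. Map $S^d$ onto the
ball by $x\mapsto(x_1,\dots,x_d)$ and onto the simplex by
$x\mapsto(x_1^2,\dots,x_d^2)$. The polynomials of total degree at most $n$ become
$\Pi_n^G$, $\Pi_n^G$ and $\Pi_{2n}^G$, respectively. In the first case
$\Omega=\{\sum|\xi_i|\le1\}$. In the second case $G$ is generated by the reflection
of $x_{d+1}$, and in the other two by all coordinate reflections. A Jacobi weight is
the image of a measure whose density is a product of powers of $|\sin(x_i/2)|$ and
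$|\cos(x_i/2)|$, or of $|x_i|$, with exponents greater than $-1$. Such measures are
admissible. Apply Theorems \ref{thmA} and \ref{thmB}b) and map the nodes to
$\mathcal D$.
\end{proof}

\begin{remark}
In a fixed dimension we have reached the constant $1/(d+1)$ only in the cases of
Theorem \ref{thmB}. For the sphere, the ball and the simplex our bound matches the
parameter count only as $d\to\infty$. By Theorem \ref{transfer}, removing the factor
$1+C\sqrt{\log d/d}$ there would follow from the single inequality
$\vartheta(\Omega)\le1/(d+1)$ for the Euclidean ball. We also point out that the
lower bound of Corollary \ref{generic} concerns generic weights. Special weights,
such as the constant weight on the torus, may need fewer nodes.
\end{remark}

\end{document}
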